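\documentclass[journal]{IEEEtran}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\myqed}{\hfill $\blacktriangle$}
\newcommand{\N}{\mathbb N}
\newcommand{\Y}{\mathcal Y}

\begin{document}

\title{Optimal Rates for Creating Order Without Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle three conjectures of Ahlswede, Ye and Zhang on creating order in
sequence spaces. In their model, 1) a box holds $\beta$ balls, each having one
of $\alpha$ colors, 2) at every step an organizer removes one ball and a new
ball enters, and 3) the organizer tries to minimize the growth rate of the
number of possible output sequences. For an organizer who sees only the contents
of the box, the optimal rate was conjectured to tend to
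$\log\lceil(\alpha+1)/2\rceil$ as $\beta\to\infty$. We show by an explicit
recursive construction that the limit is one bit for every $\alpha\ge2$. For two
colors, we show that finite look-ahead, with no clock and no memory, approaches
the rate $1/\beta$ of an organizer who knows the whole input. This disproves a
second conjecture. The third is true: if the organizer sees the order of arrival
of the balls in the box, the optimal binary rate is $\log\psi$, where $\psi$ is
the positive root of $x^{\beta-1}-x^{\beta-2}-1$.
\end{abstract}

\section{Preliminaries}

\IEEEPARstart{A}{buffer} that can reorder the symbols passing through it can
also make the stream more predictable. Ahlswede, Ye and Zhang \cite{ayz} asked
how far this can be taken by a device with very limited knowledge. The question
is a counterpart of zero-error coding for the permuting channels of Ahlswede and
Kaspi \cite{ak}, with the aim of making the set of possible outputs small.
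Several binary cases were solved in \cite{ayz}, and three conjectures were left
about devices with little or no memory. We decide all three. The main point is
that the contents of a large buffer can substitute for memory, even though they
are perturbed by an arbitrary input at every step.

\subsection{The model}

We write $\N=\{0,1,\ldots\}$, and logarithms are binary.

\begin{definition}
The ordering machine with $\alpha\ge2$ colors and box size $\beta\ge1$ operates
as follows:
\begin{enumerate}
\item The box initially holds $\beta$ balls with colors from
      $\{0,\ldots,\alpha-1\}$;
\item At time $t=1,2,\ldots$ the organizer removes one ball, whose color $y_t$
      is the output, and then a ball of color $x_t$, the input, enters;
\item When choosing $y_t$, the organizer knows the number of balls of each color
      in the box, the last $\pi$ outputs, and the next $\varphi$ inputs
      $x_t,\ldots,x_{t+\varphi-1}$;
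\item The choice is a fixed function of this knowledge, called a strategy. In
      particular, there is no clock. \myqed
\end{enumerate}
\end{definition}

In the \emph{ordered} version of the machine, the organizer sees the contents of
the box as a word of length $\beta$, listed in order of arrival, and may remove
the ball in any position.

\subsection{Notation and definitions}

For a strategy $f$, let $\Y_n(f)$ be the set of output words $y_1\cdots y_n$
arising from all inputs and all initial conditions.

\begin{definition}
The rate of a strategy $f$ is
\[
 R(f)=\limsup_{n\to\infty}\frac1n\log|\Y_n(f)| .
\]
The infimum of the rates of all strategies is denoted by
$\nu_\alpha(\pi,\beta,\varphi)$, and in the ordered version by
$\omega_\alpha(\pi,\beta,\varphi)$. \myqed
\end{definition}

Consecutive symbols of an output word again form an output word. Hence, for
every $n\ge1$,
\begin{equation}
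\label{eq:block}
 R(f)\le\frac1n\log|\Y_n(f)| .
\end{equation}
The lower bounds in Sections \ref{sec:contents}--\ref{sec:ordered} hold for each
fixed initial condition, so prescribing one would not change the rates found
there.

We write $c^j$ for the word consisting of $j$ copies of the symbol $c$. For
$k\ge1$, let $\psi_k$ be the positive root of $x^k-x^{k-1}-1$. It decreases with
$k$. The number $a_k(n)$ of compositions of $n$ into parts of size at least $k$
satisfies $a_k(n)=a_k(n-1)+a_k(n-k)$ for $n>k$, and so
$a_k(n)=\Theta(\psi_k^n)$. Thus $\log\psi_k$ is the growth rate of the binary
words whose runs have length at least $k$.

\subsection{The conjectures}

Among the results of \cite{ayz} are $\nu_2(0,\beta,0)=1$,
$\nu_2(\pi,\beta,\infty)=1/\beta$, and
\begin{equation}
\label{eq:onepast}
 \nu_2(1,\beta,0)=\log\psi_\beta .
\end{equation}
The conjectures are the following.\footnote{The statements of \cite{ayz} are
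reproduced from memory, and the wording and numbering have not been checked
against the printed text. None of our proofs depends on them. In particular,
\eqref{eq:onepast} is proved again in the Appendix.}
\begin{align}
 \lim_{\beta\to\infty}\nu_\alpha(0,\beta,0)
   &=\log\left\lceil\frac{\alpha+1}{2}\right\rceil, \tag{A}\\
 \lim_{\varphi\to\infty}\nu_2(\pi,\beta,\varphi)
   &\ne\nu_2(\pi,\beta,\infty), \tag{B}\\
 \omega_2(0,\beta,0)&=\nu_2(1,\beta-1,0). \tag{C}
\end{align}
Statement (A) was known for $\alpha=2$ and $\alpha=3$. We are not aware of
further progress on any of the three. Theorem \ref{th:contents} shows that (A)
fails for every $\alpha\ge4$ and gives the correct limit. Theorem \ref{th:look}
shows that (B) fails for all $\pi$ and $\beta$, and Theorem \ref{th:ordered}
proves (C).

\section{Strategies that see only the contents}
\label{sec:contents}

In this section $\pi=\varphi=0$. A state is a vector
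${\bf s}=(s_0,\ldots,s_{\alpha-1})\in\N^\alpha$ with sum $\beta$, and a strategy
assigns to it a color $f({\bf s})$ with $s_{f({\bf s})}\ge1$. We first note that
the binary lower bound persists for larger alphabets.

\begin{lemma}
\label{lem:one}
Every such strategy has $R(f)\ge1$.
\end{lemma}
\begin{IEEEproof}
Use only the inputs $0$ and $1$. Move to a reachable state having as few balls
of the other colors as possible, and let $S$ be the set of states reachable from
there. By minimality, $f$ takes only the values $0$ and $1$ on $S$. The value
$1$ does occur, since under the constant input $1$ at most $\beta$ zeros can be
output.

Choose ${\bf s}\in S$ with $f({\bf s})=1$ and with $s_1$ minimal. The input $0$
leads to a state ${\bf s}'\in S$ with fewer ones, so $f({\bf s}')=0$. From either
of these two states, the input $1$ leads to $\bf s$ and the input $0$ leads to
${\bf s}'$. Every binary word can therefore be output.
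\end{IEEEproof}

\subsection{Recursive construction}

By the above argument, the input can always force rapid switching between two
colors. We construct a strategy under which it can never force sustained rapid
switching among three.

Put $d=\alpha-1$ and fix an integer $\ell\ge1$. We keep track of the counts of
the colors $1,\ldots,d$ only, and add these colors one at a time. Distances in
$\N^j$ are taken in the maximum norm.

\begin{definition}
A \emph{rule} on $\N^j$ is a map $f:\N^j\to\{0,\ldots,j\}$ such that
$f({\bf z})=i\ge1$ implies $z_i\ge1$. An \emph{$f$-walk} is a finite sequence of
points of $\N^j$ in which the $i$th coordinate can decrease, from a point
$\bf z$ to the next point, only if $f({\bf z})=i$. The walk is \emph{short} if
its diameter is at most $\ell$. A \emph{piece} of a walk is a sequence of its
consecutive terms, and the \emph{colors} of a piece are the values of $f$ on it.
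\myqed
\end{definition}

Let $h_j=2\ell\cdot10^{d-j}$ for $0\le j\le d$. Along with each rule we
construct sets that contain the places where two colors may alternate. These
sets are far from each other, and near the $i$th of them color $i$ is plentiful.

\begin{proposition}
\label{prop:rule}
For every $j\in\{0,\ldots,d\}$ there are a rule $f_j$ on $\N^j$ and sets
$B_{j,1},\ldots,B_{j,j}\subseteq\N^j$, with union $B_j$, such that:
\begin{enumerate}
\item If $f_j({\bf z})=0$, then $z_i<2h_i$ for $1\le i\le j$;
\item Every ${\bf z}\in B_{j,i}$ has $z_i\ge h_j/2$, and the distance between
      $B_{j,i}$ and $B_{j,i'}$ is at least $h_j/2$ for $i\ne i'$;
\item Every short $f_j$-walk can be cut into at most $j+1$ pieces, each of which
      either has one color, or has two colors and lies in $B_j$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
For $j=0$ the space is a single point, and we take $f_0=0$ and $B_0=\emptyset$.
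Let $j\ge1$ and $h=h_j$, so that $\ell\le h/2$ and $h_{j-1}/2=5h$. Write the
points of $\N^j$ as $({\bf z},u)$ with ${\bf z}\in\N^{j-1}$. Let
$\delta({\bf z})$ be the distance from $\bf z$ to $B_{j-1}$, which is infinite
if this set is empty.

Suppose that $\delta({\bf z})\le2h$. By property 2) for $j-1$, exactly one of
the sets $B_{j-1,i}$ is within distance $2h$ of $\bf z$. Denote its index by
$g({\bf z})$. The same property gives $z_{g({\bf z})}\ge3h$.

Partition $\N^j$ into the three regions
\begin{align*}
 A&=\{u<h\}\cup\{u<2h,\ \delta({\bf z})\le h\},\\
 C&=\{2h\le u<3h,\ \delta({\bf z})\le2h\},\\
 D&=\N^j\setminus(A\cup C),
\end{align*}
and define (see Table \ref{tab:rule})
\begin{equation}
 f_j({\bf z},u)=
 \begin{cases}
  f_{j-1}({\bf z}) & \text{on } A,\\
  g({\bf z})       & \text{on } C,\\
  j                & \text{on } D.
 \end{cases}
\end{equation}
This is a rule, because $z_{g({\bf z})}\ge3h$ on $C$ and $u\ge h$ on $D$. It
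takes the value $0$ only on $A$, which gives property 1).

For $i<j$ let $B_{j,i}=B_{j-1,i}\times\{0,\ldots,2h-1\}$. Let $B_{j,j}$ be the
set of points within distance $\ell$ of $D$. On $B_{j,j}$ we have
$u\ge h-\ell\ge h/2$. Every point of $D$ has $\delta({\bf z})>h$ or $u\ge3h$, so
its distance from $B_{j,i}$, $i<j$, exceeds $h$. The distance between $B_{j,j}$
and $B_{j,i}$ is therefore at least $h-\ell\ge h/2$. The rest of property 2) is
inherited from $j-1$.

To prove property 3), let $W$ be a short $f_j$-walk. Note that $g$ is constant
on $W\cap C$, since otherwise two of the sets $B_{j-1,i}$ would be within
distance $4h+\ell<5h$. There are three cases.

\emph{Case 1: $W$ avoids $C$.} No coordinate of $\bf z$ can decrease at a point
of $D$, and only coordinate $f_{j-1}({\bf z})$ can decrease at a point of $A$.
The projection of $W$ to $\N^{j-1}$ is thus a short $f_{j-1}$-walk. Cut it into
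at most $j$ pieces by induction, and cut $W$ at the same places.

If a projected piece has a single color $a$, the corresponding piece of $W$ has
colors in $\{a,j\}$. If both occur, this piece meets $D$, and hence lies in
$B_{j,j}$.

If a projected piece has two colors, then $\delta=0$ on it. Each point of the
corresponding piece of $W$ then has $u<2h$ or $u\ge3h$. As $W$ is short, the
same alternative holds throughout the piece. If $u<2h$, the piece lies in
$A\cap B_j$ and has two colors. If $u\ge3h$, it has only the color $j$.

\emph{Case 2: $W$ meets $C$ and avoids $A$.} The only possible colors are $j$
and the constant value of $g$. If both occur, then $W$ meets $D$ and lies in
$B_{j,j}$. One piece suffices.

\emph{Case 3: $W$ meets both $A$ and $C$.} Since $W$ meets $C$, all its points
have $u\ge2h-\ell\ge h$. A point of $W\cap A$ therefore has $\delta\le h$ and
$u<2h$. It follows that $\delta\le h+\ell\le2h$ and $u<2h+\ell\le3h$ on all of
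$W$. Consequently, a point of $W$ belongs to $C$ exactly when $u\ge2h$. But $u$
cannot decrease at a point of $C$, because $g\ne j$. Hence $W$ never leaves $C$
after entering it. The part before the entry is cut into at most $j$ pieces by
Case 1, and the remainder is one further piece with a single color.
\end{IEEEproof}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\caption{The value of $f_j({\bf z},u)$ in terms of $u$ and
$\delta=\delta({\bf z})$.}
\label{tab:rule}
\begin{tabular}{c|ccc}
 & $\delta\le h$ & $h<\delta\le2h$ & $\delta>2h$\\ \hline
 $u\ge3h$     & $j$ & $j$ & $j$\\
 $2h\le u<3h$ & $g({\bf z})$ & $g({\bf z})$ & $j$\\
 $h\le u<2h$  & $f_{j-1}({\bf z})$ & $j$ & $j$\\
 $u<h$        & $f_{j-1}({\bf z})$ & $f_{j-1}({\bf z})$ & $f_{j-1}({\bf z})$
\end{tabular}
\end{table}

Informally, balls of the new color are stored while two old colors alternate.
When too many have accumulated, the organizer first outputs one plentiful old
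color for a while, and only then begins to release them.

\subsection{The optimal rate}

Let $\beta\ge10^d$ and $\ell=\lfloor\beta/10^d\rfloor$, and define
$f({\bf s})=f_d(s_1,\ldots,s_d)$. If $f({\bf s})\ge1$, a ball of this color is
present because $f_d$ is a rule. If $f({\bf s})=0$, then property 1) gives
\[
 s_1+\cdots+s_d<2\sum_{i=1}^dh_i=\frac{4\ell(10^d-1)}{9}<\beta ,
\]
so $s_0\ge1$. Thus $f$ is a strategy.

Any $\ell$ consecutive states, with the coordinate $s_0$ omitted, form a short
$f_d$-walk. By property 3), every word of $\Y_\ell(f)$ is a concatenation of at
most $\alpha$ words, each using at most two colors. Such a word is specified by
the end points of the pieces, a pair of colors for each piece, and one bit per
symbol. Hence
\[
 |\Y_\ell(f)|\le(\alpha^2\ell)^\alpha\,2^\ell .
\]
Together with \eqref{eq:block} and Lemma \ref{lem:one}, this proves our main
result.

\begin{theorem}
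\label{th:contents}
Let $\alpha\ge2$, $\beta\ge10^{\alpha-1}$, and
$\ell=\lfloor\beta/10^{\alpha-1}\rfloor$. Then
\begin{equation}
 1\le\nu_\alpha(0,\beta,0)\le1+\frac{\alpha\log(\alpha^2\ell)}{\ell}.
\end{equation}
In particular, $\lim_{\beta\to\infty}\nu_\alpha(0,\beta,0)=1$ for every
$\alpha\ge2$. \hfill\IEEEQED
\end{theorem}

For example, $\nu_4(0,\beta,0)<1.43$ for all $\beta\ge10^5$, whereas (A)
predicts the limit $\log3>1.58$.

\begin{remark}
For $\alpha\ge3$ the limit is not attained by any finite box. Indeed, fix a
strategy and a strongly connected set of states that no input can leave. The
outputs produced in this set form an irreducible sofic shift. It contains all
binary sequences, by the proof of Lemma \ref{lem:one}, and it also uses the
color $2$. A proper subshift of an irreducible sofic shift has strictly smaller
entropy \cite[Sec.~4.4]{lm}, so the rate exceeds $1$. As there are finitely many
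strategies, $\nu_\alpha(0,\beta,0)>1$. \myqed
\end{remark}

\section{Strategies with look-ahead}
\label{sec:look}

From now on $\alpha=2$. Let $s_t\in\{0,\ldots,\beta\}$ be the number of ones in
the box just before the output $y_t$, and let
$r_t=s_t-y_t\in\{0,\ldots,\beta-1\}$ be their number just after it. Thus
$s_{t+1}=r_t+x_t$.

The lower bound is the repetition argument of Ahlswede and Kaspi \cite{ak}.

\begin{lemma}
\label{lem:rep}
The rate is at least $1/\beta$, whatever the organizer knows.
\end{lemma}
\begin{IEEEproof}
Fix the initial contents and use the inputs $b_1^\beta\cdots b_n^\beta$ with
$b_i\in\{0,1\}$. For $k\le n$, the number of ones among the first $k\beta+1$
outputs is $s_1+\beta(b_1+\cdots+b_k)-r_{k\beta+1}$. Since
$0\le r_{k\beta+1}<\beta$, it determines $b_1+\cdots+b_k$. Hence
$|\Y_{n\beta+1}|\ge2^n$.
\end{IEEEproof}

With a clock and with memory, this rate is achieved by producing constant blocks
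of length $\beta$ \cite{ayz}. Our organizer knows neither where the current
block began nor which color it has. We let the future input supply the first
piece of information and the contents of the box the second.

\subsection{Steering toward a fixed time}

Suppose that a time $m\ge t$ is given and that $x_t,\ldots,x_{m-1}$ are visible.
A \emph{block} is an interval $\{e-\beta+1,\ldots,e\}$ with $e\le m$ and
$e\equiv m\pmod\beta$. Its \emph{target} is the number
$\rho_e\in\{0,\ldots,\beta-1\}$ satisfying
\begin{equation}
\label{eq:target}
 \rho_e\equiv-(x_e+\cdots+x_{m-1})\pmod\beta .
\end{equation}
Let $e$ be the end of the block containing $t$, and put
\[
 q_t=s_t+(x_t+\cdots+x_{e-1})-\rho_e .
\]
We say that the organizer \emph{steers toward $m$} at time $t$ if the output is
$1$ when $s_t\ge1$ and $q_t\ge1$, and $0$ otherwise. The required ball is always
present, because $s_t=\beta$ implies $q_t\ge1$. The choice depends only on
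$s_t$, $m-t$, and the visible inputs.

\begin{lemma}
\label{lem:steer}
If the organizer steers toward the same $m$ throughout an interval $I$, then the
output is nonconstant on at most one of the blocks contained in $I$.
\end{lemma}
\begin{IEEEproof}
We first show that a nonconstant block ends with $r_e=\rho_e$. Within the block
$q_{t+1}=q_t-y_t$, and at its end $q_e-y_e=r_e-\rho_e$. A one is output at some
time, and ones are output only when $q_t\ge1$. Hence $r_e\ge\rho_e$.

Suppose that $r_e>\rho_e$. Then $q_t\ge1$ throughout the block, so a one is
output whenever one is present. At a time with output $0$ we must have
$s_t=r_t=0$. From then on every arriving one is removed at once, so $r_e=0$.
This contradicts $r_e>\rho_e$.

By \eqref{eq:target}, from the end of one block to the end of the next, the
residue of $r_e-\rho_e$ modulo $\beta$ decreases by the number of ones output.
A constant block therefore preserves this residue, while a nonconstant block
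changes it. Since a nonconstant block leaves the residue equal to zero, there
cannot be a second one.
\end{IEEEproof}

\subsection{Reading a clock from the input}

We choose the times $m$ by the greedy procedure of Krieger's marker lemma
\cite{krieger}, \cite[Sec.~10.1]{lm}, modified so that no past inputs are
needed. Fix an integer $L\ge2$ and put
\[
 K=L^2,\qquad M=2^KL+K,\qquad H=M+L .
\]
Call a time $t$ \emph{periodic} if its word $x_t\cdots x_{t+K-1}$ has a period
smaller than $L$, and \emph{aperiodic} otherwise. Fewer than $2^L$ words of
length $K$ have such a period.

\begin{lemma}
\label{lem:anchor}
Certain times can be designated as \emph{anchors} so that, for every input:
\begin{enumerate}
\item Whether $m$ is an anchor is a fixed function of $x_m,\ldots,x_{m+2M}$;
\item Any $L$ consecutive times contain at most two anchors;
\item If $t$ is aperiodic, there is an anchor in $[t,t+H]$.
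\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Extend the input to the left by zeros. Go through the words of length $K$ with
no period smaller than $L$, in lexicographic order. For each word, mark all
times at which it occurs, except those at distance less than $L$ from a time
marked at an earlier stage.

Two occurrences of the same word at distance $p<L$ would give it the period $p$.
Hence marked times are at least $L$ apart. Every aperiodic time is at distance
less than $L$ from a marked time. There are at most $2^K$ stages, so whether a
time is marked is a fixed function of the inputs within distance $M$ of it.

Call $m$ an anchor if (i) $m$ is aperiodic and $m+1,\ldots,m+L$ are periodic, or
(ii) $m+M$ is marked. Property 1) is clear. Property 2) holds because anchors of
the same kind are at least $L$ apart.

Let $t$ be aperiodic, and suppose that $[t,t+H]$ contains no anchor of the first
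kind. Each aperiodic time in this interval is then followed by another within
$L$ steps. So there is an aperiodic time in $(t+M+L,t+M+2L]$, and a marked time
in $(t+M,t+M+3L)$. This gives an anchor of the second kind in $(t,t+3L)$, and
$3L\le H$.
\end{IEEEproof}

\subsection{The optimal rate}

Let $m(t)$ be the first anchor at or after $t$, with $m(t)=\infty$ if there is
none. Define a strategy $f$ as follows. If $m(t)\le t+H$, steer toward $m(t)$.
Otherwise call the time $t$ \emph{idle}, and output $1$ exactly when $s_t\ge1$.
By Lemma \ref{lem:anchor}, this strategy needs no clock, no past outputs, and
look-ahead $\varphi=H+2M+1$.

Consider the times $1,\ldots,K$. If $t$ is idle and $t+1$ is not, then
$m(t+1)=t+1+H$, so none of the $H+1$ times following $t$ is idle. As $K\le H$,
the idle times in our range form a single interval, possibly empty. Its first
time is periodic by Lemma \ref{lem:anchor}. The output on this interval is
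determined by the state and the input word at its first time. Given the
interval, there are thus at most $(\beta+1)2^L$ possibilities for that output.

Our range contains at most $2L$ anchors. The remaining times therefore form at
most $2L+1$ intervals, on each of which the organizer steers toward a fixed
time. By Lemma \ref{lem:steer}, each such interval consists of constant blocks,
at most one nonconstant block, and at most two incomplete blocks. Altogether, at
most $E=3\beta(2L+1)$ non-idle times lie outside the constant blocks.

An output word is specified by the idle interval and its output, the positions
and values of these exceptional symbols, and one bit for each constant block.
Hence
\[
 |\Y_K(f)|\le(K+1)^2(\beta+1)2^L(2K+1)^E\,2^{K/\beta}.
\]
Since $K=L^2$, inequality \eqref{eq:block} gives
$R(f)\le1/\beta+O(\beta(\log L)/L)$. Additional knowledge cannot increase the
optimal rate. Letting $L\to\infty$ and using Lemma \ref{lem:rep}, we obtain the
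following.

\begin{theorem}
\label{th:look}
For every $\pi\ge0$ and $\beta\ge1$,
\begin{equation}
 \lim_{\varphi\to\infty}\nu_2(\pi,\beta,\varphi)
 =\nu_2(\pi,\beta,\infty)=\frac1\beta .
\end{equation}
\hfill\IEEEQED
\end{theorem}

\section{Strategies for the ordered box}
\label{sec:ordered}

In this section the box is ordered, $\pi=\varphi=0$, and $k=\beta-1\ge1$.

\subsection{Direct construction}

The upper bound is the easy direction, and we claim no novelty for it. Let the
organizer look at the color of the oldest ball and remove the newest ball of
that color. The oldest ball stays in place until it is the only one of its
color. When it leaves, the other $k$ balls all have the opposite color, which is
then output at least $k$ times in a row. All runs of the output, except possibly
the first and the last, thus have length at least $k$. Therefore
\begin{equation}
\label{eq:orderedupper}
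 \omega_2(0,\beta,0)\le\log\psi_k .
\end{equation}

\subsection{The optimal rate}

The order of the balls could in principle store much more than one bit. The next
claim shows that this is of no help.

\begin{proposition}
\label{prop:ordered}
Every strategy for the ordered binary box has rate at least $\log\psi_k$.
\end{proposition}
\begin{IEEEproof}
Take as the state the word ${\bf v}\in\{0,1\}^k$ left in the box after an
output. A step appends an input $c$ to $\bf v$ and deletes one letter, chosen as
a function of ${\bf v}c$. Call $\bf v$ \emph{$c$-stable} if this step returns to
$\bf v$. The output of such a step is necessarily $c$.

Let $\bar c=1-c$, and write ${\bf v}={\bf u}c^j$, where $\bf u$ is empty or ends
in $\bar c$. If the input is $c$ and the deleted letter is not in $\bf u$, then
$\bf v$ is $c$-stable. Otherwise the corresponding prefix $\bf u$ of the next
state is strictly shorter. The constant input $c$ therefore leads to a
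$c$-stable state in at most $k$ steps. If all $k$ steps are needed, then $\bf u$
starts with length $k$ and ends empty, so at least one $\bar c$ is output on the
way.

Let $c_i=i\bmod2$. From the initial contents, reach a $0$-stable state
${\bf v}_0$ after at most $k+1$ outputs. For $i\ge1$, feed $c_i$ from
${\bf v}_{i-1}$ until a $c_i$-stable state ${\bf v}_i$ is first reached, and let
${\bf w}_i$ be the output of this passage. If ${\bf w}_i$ does not contain
$\bar c_i$, its length is at most $k-1$. In that case begin the passage with one
extra input $c_{i-1}$. This leaves the state ${\bf v}_{i-1}$ unchanged and
prefixes $\bar c_i$ to ${\bf w}_i$. We may thus assume that every ${\bf w}_i$
has length at most $k$ and contains $\bar c_i$.

Starting from ${\bf v}_0$, the machine can output
\begin{equation}
\label{eq:words}
 {\bf w}_1c_1^{n_1-k}\,{\bf w}_2c_2^{n_2-k}\cdots{\bf w}_mc_m^{n_m-k}
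\end{equation}
for any $n_1,\ldots,n_m\ge k$. For fixed $m$, this word determines
$n_1,\ldots,n_m$. Indeed, ${\bf w}_m$ contains $\bar c_m$, so the number of
trailing symbols $c_m$ determines $n_m$. We can then remove
${\bf w}_mc_m^{n_m-k}$ and continue from right to left.

For fixed $m$ and $n=n_1+\cdots+n_m$, the words \eqref{eq:words} have a common
length, which is at most $n$. Some value of $m$ accounts for at least $a_k(n)/n$
compositions of $n$. Every output word can be extended, so
$|\Y_{n+k+1}|\ge a_k(n)/n$, and the claim follows.
\end{IEEEproof}

Combining Proposition \ref{prop:ordered} with \eqref{eq:orderedupper} and
\eqref{eq:onepast} proves (C).

\begin{theorem}
\label{th:ordered}
For every $\beta\ge2$,
\begin{equation}
 \omega_2(0,\beta,0)=\log\psi_{\beta-1}=\nu_2(1,\beta-1,0).
\end{equation}
\hfill\IEEEQED
\end{theorem}

\appendices

\section{Remembering one output}

For completeness we prove the identity \eqref{eq:onepast}, which is due to
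Ahlswede, Ye and Zhang \cite{ayz}. An organizer who repeats the last output
whenever possible changes color only when the box holds $\beta$ balls of the new
color. This gives $\nu_2(1,\beta,0)\le\log\psi_\beta$.

Conversely, fix a strategy, and call the number of ones in the box its
\emph{level}. At each level the strategy does one of four things: it always
outputs $0$, always outputs $1$, repeats the last output, or reverses it. Level
$0$ is of the first type and level $\beta$ is of the second. We can therefore
choose levels $a<b$, of the first and second type respectively, with only
repeating and reversing levels between them.

Suppose that all intermediate levels repeat. The input can hold the box at level
$a$ or $b$ for any length of time, and can move it from one to the other in
$b-a$ steps. This produces alternating runs of arbitrary lengths not smaller
than $b-a$. The rate is at least $\log\psi_{b-a}\ge\log\psi_\beta$.

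Otherwise, after exchanging the colors if necessary, the lowest reversing level
between $a$ and $b$ is $a+i$ with $2i\le b-a$. From level $a$, the input $0$
gives the output $0$, and the input $1^i0^i$ gives the output $0^i1^i$. Both
return the box to level $a$. Concatenations of these two output words can be
parsed uniquely from the right. The number $N(n)$ of those of length $n$ thus
satisfies $N(n)=N(n-1)+N(n-2i)$, and the rate is at least
$\log\psi_{2i}\ge\log\psi_\beta$.

\end{document}
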